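\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Db}{D_t^\beta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bG}{\mathbf G}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bf A sharp uniqueness condition for an inverse problem
for a semilinear time-fractional diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space-dependent factor in a semilinear time-fractional diffusion equation is
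to be recovered from the integral of the state against a measure in time.
Uniqueness is proved under one fractional differential inequality, without
convexity of the nonlinearity or monotonicity of the state. If the inequality
holds with a margin, an explicit Lipschitz estimate follows. For every order,
time interval and measure, an arbitrarily small violation of the inequality
allows two solutions, even for the Fisher equation with a positive increasing
source.
\end{abstract}

\section*{Introduction}

Reaction and diffusion in a medium with memory are often modelled by the equation
\[
\Db(u-u_0)=Au+a(u,t,x)z(x)+b(u,t,x),\qquad 0<\beta<1 .
\]
The factor $z$ is a source intensity or a reaction rate. One tries to recover it
from the final state or, more generally, from an average $\int_0^Tu\,d\mu$.

The difference of the states of two solutions $(z^j,u^j)$ satisfies a linear
equation $\Db u=Au+qu+h\,(z^2-z^1)$, where $h=a(u^1,\cdot,\cdot)$ and $q$ is a
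difference quotient of the nonlinearity. Janno and Kasemets \cite[Theorem~3]{JK}
proved uniqueness under three groups of assumptions. Convexity and monotonicity
conditions force $q_t\ge0$. There is a constant $\Theta$ with $q\le\Theta$ and
$\Db h\ge\Theta h$. Finally, $h$ is nonnegative, vanishes at $t=0$ and is
positive immediately afterwards. As they point out, this excludes the Fisher
equation with a positive growth rate. For a linear reaction it excludes all
nonzero initial states.

Later work has mostly concerned equations that are linear in $u$. Kinash and
Janno \cite{KJ} treated more general memory kernels and added existence and
stability. Uniqueness of an absorption coefficient was obtained by fixed point
iteration under sign conditions on the data in \cite{ZZ,ZZZ}; see \cite{LSZ} for
variable order. For a linear reaction driven by the initial state, Kaltenbacher
and Rundell \cite{KR1} studied the linearized problem, and Jin and Zhou \cite{JZ}
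proved local stability for small $T$ and initial states comparable to the first
eigenfunction. For equations of Fisher type with two unknown coefficients, local
uniqueness at large times is proved in \cite{KR2}.

We replace all three groups of assumptions in \cite{JK} by the inequality
\[
\Db h\ge\theta(t)h,\qquad
\theta(t)=\Lambda(q(T))+\int_t^T\esssup_{x\in\Omega}\bigl(-q_t(s,x)\bigr)\,ds,
\]
together with the necessary condition $h(\cdot,x)\not\equiv0$ (Theorem~\ref{main}).
Here $\Lambda(q(T))$ is the principal eigenvalue of $A+q(T,\cdot)$. The result
contains \cite[Theorem~3]{JK} and applies to the Fisher equation with positive
rates. For $\beta\le1/2$ it gives global uniqueness of an absorption coefficient
in the problem of \cite{JZ}, for every $T$ and with no restriction on the shape of
the nonnegative initial state.

One would like to have more. For the linear and Fisher reactions with positive
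increasing data, one may hope that no bound on $z$ is needed. One may also hope
that the condition $q_t\ge0$ in \cite{JK} can be deleted at no cost. We disprove
both statements for every $\beta$, $T$ and $\mu$ (Theorems~\ref{sharp}
and~\ref{nomono}). The first example also shows that $\theta$ cannot be replaced
by $\theta-\delta$ for any $\delta>0$. Non-uniqueness is known for parabolic source
problems \cite{Is,Ko}. We know of no earlier example for a reaction coefficient
with positive increasing data.

The splitting of $z^2-z^1$ into positive and negative parts comes from Isakov
\cite{Is}. Positive operators and spectral bounds were used for such problems by
Prilepko, Kostin and Tikhonov \cite{PK,PT}. The sign of the commutator of $\Db$
with a monotone function is exploited in \cite{JK}; we apply it to $q-\theta(t)$
instead of $q$. The examples are suggested by the link between principal minors
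and injectivity in finite dimensions \cite{GN}, and are completed by
Krasnosel'skii's change of index argument \cite{Kr}.

Section~1 states the problem and Section~2 collects the linear theory. Section~3
contains the positivity principle behind the main theorem, which is proved in
Section~4 and applied to particular reactions in Section~5. Section~6 gives the
counterexamples, and Section~7 discusses their scope. Two heat kernel
computations are placed in the Appendix.

\section{Problem formulation}

Let $\Omega\subset\R^n$ be a bounded connected open set with smooth boundary,
$Q=(0,T)\times\Omega$ and $\beta\in(0,1)$. The symbol $*$ denotes convolution
over $(0,t)$. Put
\[
k(t)=\frac{t^{-\beta}}{\Gamma(1-\beta)},\qquad \Db w=\frac{d}{dt}(k*w).
\]
Thus $\Db$ is always the Riemann--Liouville derivative. The direct problem is
\begin{gather}
\Db(u-u_0)=Au+a(u,t,x)z(x)+b(u,t,x)\quad\text{in }Q,\label{eq}\\
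u(0,\cdot)=u_0,\qquad \mathcal Bu=g\quad\text{on }(0,T)\times\partial\Omega.\label{bc}
\end{gather}
Here $A=\sum a_{ij}(x)\partial_i\partial_j+\sum a_j(x)\partial_j$ is uniformly
elliptic with H\"older continuous coefficients. Either $\mathcal Bu=u$ (case I), or
$\mathcal Bu=\omega\cdot\nabla u$ with a strictly outward $C^{1+\alpha}$ field
$\omega$ (case II). The functions $a,b$ are measurable in $(t,x)$ and
differentiable in their first argument $w$. On bounded sets, $a$, $a_w$, $b_w$ are
bounded and Lipschitz in $(w,t)$, uniformly in $x$.

Fix $p\in(n,\infty)$ and put $X=L_p(\Omega)$,
$X_A=\{w\in W_p^2(\Omega):\mathcal Bw=0\}$ and
\[
\cW=\Bigl\{w\in W_1^1((0,T);X):\ w(0)\in L_\infty(\Omega),\
\int_0^T\|w_t\|_{L_\infty(\Omega)}dt<\infty\Bigr\}.
\]
This class admits the usual singularity $u_t\sim t^{\beta-1}$.

\medskip\noindent
IP. Given a finite positive Borel measure $\mu$ on $[0,T]$ with
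$T\in\operatorname{supp}\mu$ and a function $d$, find $z\in L_\infty(\Omega)$ and
$u\in\cW\cap L_1((0,T);W_p^2(\Omega))$ satisfying \eqref{eq}, \eqref{bc} and
\begin{equation}\label{data}
\int_0^Tu(t,\cdot)\,d\mu=d .
\end{equation}

Final data correspond to $\mu=\delta_T$. If $0<\max\operatorname{supp}\mu<T$, the
results apply with this maximum in place of $T$.

\section{Preliminaries}

We use the following consequences of elliptic $L_p$ theory, the strong maximum
principle and the Krein--Rutman theorem \cite{Am,Lu}.
\begin{itemize}
\item The operator $A$ with domain $X_A$ generates a positive $C_0$-semigroup
$P_s$ in $X$, and $P_s1\le1$. For large $\lambda$, the resolvent
$(\lambda-A)^{-1}$ maps nonzero nonnegative functions to functions that are
positive in $\Omega$.
\item For $c\in L_\infty(\Omega)$ the spectral bound $\Lambda(c)$ of $A+c$ is an
eigenvalue, and the adjoint eigenfunction $\varphi\in L_{p'}(\Omega)$ can be taken
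positive a.e. Moreover $\Lambda(c)\le\esssup c-\lambda_1$, where
$\lambda_1=-\Lambda(0)$ is positive in case I and zero in case II.
\end{itemize}

Let $M_\beta$ be the Wright function of the subordination formula
\cite[Chapter~3]{Ba}. It is a positive probability density on $(0,\infty)$ that
decays faster than any exponential. For $c\in\R$ put
\[
\cT(t)=\int_0^\infty M_\beta(s)P_{st^\beta}\,ds,\qquad
\cE_c(t)=\beta t^{\beta-1}\int_0^\infty sM_\beta(s)e^{cst^\beta}P_{st^\beta}\,ds .
\]
These families are strongly continuous for $t\ge0$ and $t>0$, respectively, and
$\|\cE_c(t)\|\le Ct^{\beta-1}$ on $(0,T]$. Their Laplace transforms are
$\lambda^{\beta-1}(\lambda^\beta-A)^{-1}$ and $(\lambda^\beta-c-A)^{-1}$. Hence
\begin{equation}\label{ids}
\cT=k*\cE_0,\qquad A(1*\cE_0)=\cT-\mathrm{Id},\qquad \cE_c=\cE_0+c\,\cE_c*\cE_0 .
\end{equation}
In the \emph{scalar case} $X=\R$, $A=0$, the kernel $\cE_c$ becomes
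$e_c(t)=t^{\beta-1}E_{\beta,\beta}(ct^\beta)>0$, where $E_{\beta,\gamma}$ is the
Mittag-Leffler function. The next two lemmas also hold in the scalar case, with
the same proofs.

\begin{lemma}\label{lin}
\textup{(i)} For $q\in L_\infty(Q)$ and $F\in L_1((0,T);X)$ the equation
$w=\cE_0*(qw+F)$ has a unique solution $w=\cR_qF$ in $L_1((0,T);X)$.

\textup{(ii)} Every $w\in W_1^1((0,T);X)\cap L_1((0,T);X_A)$ satisfies
$w=\cE_0*(\Db w-Aw)$.

\textup{(iii)} If $q\in\cW$ and $F\in W_1^1((0,T);X)$, then $w=\cR_qF$ belongs to
$W_1^1((0,T);X)\cap C([0,T];X_A)$, $w(0)=0$, and $\Db w=Aw+qw+F$ in $C([0,T];X)$.
\end{lemma}

\begin{proof}
(i) For large $\gamma$ the map $w\mapsto\cE_0*(qw)$ is a contraction in the norm
$\int_0^Te^{-\gamma t}\|w\|dt$.

(ii) By \eqref{ids}, $1*\cE_0*\Db w=\cT*w=1*w+1*\cE_0*Aw$. Differentiate this
identity.

(iii) The map in (i) is also a contraction on $\{w\in W_1^1((0,T);X):w(0)=0\}$
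with the norm $\int_0^Te^{-\gamma t}\|w_t\|dt$. Indeed, this norm dominates
$\sup e^{-\gamma t}\|w(t)\|$, so multiplication by $q$ is bounded uniformly in
$\gamma$, while convolution with $\cE_0$ has norm $O(\gamma^{-\beta})$. The space
contains $\cE_0*F$, and hence $w$. Thus $H=qw+F\in W_1^1((0,T);X)$, and
$k*w=\cT*H$ has the continuous derivative $\cT(t)H(0)+\cT*H_t$. By \eqref{ids},
$A(1*w)=k*w-1*H$. Since $A$ is closed, differentiation gives $w(t)\in X_A$ and
$Aw=\Db w-H$.
\end{proof}

\begin{lemma}\label{pos}
Let $c_1\le q\le c_2$, $F\ge0$ and $w=\cR_qF$. Then
$0\le\cE_{c_1}*F\le w\le\cE_{c_2}*F$. If also $F\ne0$ and $w\in C([0,T];X)$, then
$w(T)$ and $\int_0^Tw\,d\mu$ are positive a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{ids}, $w=\cE_c*((q-c)w+F)$ for every $c$. For $c=c_1$ all terms of the
Neumann series are nonnegative, which gives the lower bound. The choice $c=c_2$
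then gives the upper bound.

If $y\ge0$, $y\ne0$ and $t>0$, then $\cE_c(t)y>0$ a.e. Otherwise all $P_sy$, and
hence $(\lambda-A)^{-1}y$, would vanish on a common set of positive measure.
Choose $t_0<T$ such that $F\ne0$ on $(0,t_0)$. The inequality
$w(t)\ge\int_0^{t_0}\cE_{c_1}(t-s)F(s)ds$ holds for every $t\in(t_0,T]$, because
both sides are continuous there. Its right-hand side is positive a.e., and
$\mu((t_0,T])>0$.
\end{proof}

\begin{lemma}\label{mar}
Let $y,r\in W_1^1(0,T)$ and $y\ge0$.

\textup{(i)} If $r'\ge0$, then $\Db(ry)\ge r\Db y$.

\textup{(ii)} If $y'\ge\gamma y$ with a constant $\gamma\ge0$, then $\Db y\ge ky$
and $\Db y\ge\gamma^\beta y$.
\end{lemma}

\begin{proof}
Extend $y$ by zero to $t<0$. From $\Db y=ky(0)+k*y'$ and Fubini's theorem we get
Marchaud's formula
\[
\Db y(t)=\int_0^\infty|k'(s)|\,[y(t)-y(t-s)]\,ds\quad\text{for a.e. }t .
\]
Hence $\Db(ry)-r\Db y=\int_0^t|k'(s)|[r(t)-r(t-s)]y(t-s)ds\ge0$. For (ii) use
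$y(t-s)\le e^{-\gamma s}y(t)$, $\int_t^\infty|k'|=k(t)$ and
\begin{equation}\label{bern}
\int_0^\infty|k'(s)|(1-e^{-\gamma s})\,ds=\gamma^\beta .
\end{equation}
\end{proof}

Elements of $W_1^1((0,T);X)$ are absolutely continuous in $t$ for a.e.\ $x$. The
scalar statements can therefore be applied to them pointwise in $x$.

\section{Positivity principle}

We show that the solution operator preserves the inequality
$\Db w\ge\vartheta(t)w$.

\begin{theorem}\label{cone}
Let $q\in\cW$ and $\vartheta\in W_1^1(0,T)$, and suppose that $r=q-\vartheta$ is
nondecreasing in $t$. Let $F\in W_1^1((0,T);X)$ satisfy $\Db F\ge\vartheta F$. Then
the functions
\[
F,\qquad u=\cR_qF,\qquad v=\Db u-\vartheta u
\]
are nonnegative. If $F\ne0$, then $\int_0^Tu\,d\mu$ and $\int_0^Tv\,d\mu$ are
positive a.e.\ in $\Omega$.
\end{theorem}

\begin{proof}
Put $m=\Db F-\vartheta F\ge0$. The scalar case of Lemmas~\ref{lin} and~\ref{pos}
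shows that $F\ge0$, and that $m=0$ only if $F=0$. Hence $u\ge0$. Both $u$ and $v$
belong to $C([0,T];X)$ by Lemma~\ref{lin}(iii).

Let $H=qu+F$. From $u=\cE_0*H$ we obtain $\Db u=\cE_0*\Db H$.
Lemma~\ref{lin}(ii), applied to $\vartheta u$, gives
\[
\vartheta u=\cE_0*\bigl(\Db(\vartheta u)-\vartheta\Db u+\vartheta H\bigr).
\]
Subtracting, we find
\[
v=\cE_0*\bigl(qv+m+\Db(ru)-r\Db u\bigr).
\]
By Lemma~\ref{mar}(i), $v=\cR_q\tilde m$ with $\tilde m\ge m$. The remaining
assertions follow from Lemma~\ref{pos}.
\end{proof}

\section{Uniqueness and stability in the general case}

Let $(z^j,u^j)$, $j=1,2$, solve IP with the same $a,b,u_0,g$ and with data $d^j$.
Define
\begin{equation}\label{hq}
\begin{split}
h(t,x)&=a(u^1(t,x),t,x),\\
q(t,x)&=\int_0^1\bigl(z^2(x)a_w+b_w\bigr)\bigl((1-s)u^1(t,x)+su^2(t,x),t,x\bigr)\,ds,\\
\theta(t)&=\Lambda(q(T))+\int_t^T\esssup_{x\in\Omega}\bigl(-q_t(s,x)\bigr)\,ds .
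\end{split}
\end{equation}
Superscripts on $z$, $u$, $d$ are indices. The assumptions of Section~1 give
$h,q\in\cW$ and $\theta\in W_1^1(0,T)$. Let $\varphi>0$ be the adjoint
eigenfunction belonging to $\Lambda(q(T))$.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{nondeg}
h(\cdot,x)\not\equiv0\quad\text{for a.e. }x\in\Omega
\end{equation}
and that, for some $\delta\ge0$,
\begin{equation}\label{cond}
\Db h\ge(\theta+\delta)h\quad\text{a.e. in }Q .
\end{equation}
If $d^1=d^2$, then $z^1=z^2$ and $u^1=u^2$. For arbitrary data,
\begin{equation}\label{stab}
\delta\int_\Omega|z^2-z^1|\,\hat h\,\varphi\,dx\le
\int_\Omega|L(d^2-d^1)|\,\varphi\,dx ,
\end{equation}
where $L=A+q(T)-\theta(T)-\delta$, $\hat h=\int_0^T(e_c*h)\,d\mu$ and
$c=\theta(T)-\|q-q(T)\|_{L_\infty(Q)}$. The weight $\hat h$ is positive a.e.
\end{theorem}

\begin{proof}
Put $z=z^2-z^1$, $z^\pm=\max\{\pm z,0\}$, $\vartheta=\theta+\delta$ and
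$r=q-\vartheta$. The definition of $\theta$ gives $r_t\ge0$, and $L=A+r(T)$.
Theorem~\ref{cone} applies to $F=h$ and to $F=hz^\pm$. Thus $h$,
$u^\pm=\cR_q(hz^\pm)$ and $v^\pm=\Db u^\pm-\vartheta u^\pm$ are nonnegative.
Subtracting the equations for $u^2$ and $u^1$ and using Lemma~\ref{lin}, we get
\begin{equation}\label{diff}
u^2-u^1=\cR_q(hz)=u^+-u^- .
\end{equation}

Introduce the nonnegative functions
\[
U^\pm=\int_0^Tu^\pm d\mu,\qquad
Y^\pm=\int_0^T\bigl[v^\pm+(r(T)-r)u^\pm\bigr]d\mu,\qquad
h_\mu=\int_0^Th\,d\mu .
\]
Then $U^\pm\in X_A$ and $U^+-U^-=d^2-d^1$. Integration of the equation
$v^\pm=Au^\pm+ru^\pm+hz^\pm$ yields $Y^\pm=LU^\pm+h_\mu z^\pm$. Consequently
\[
Y^++Y^-=L(U^++U^-)+h_\mu|z|,\qquad
|Y^+-Y^-|\ge h_\mu|z|-|L(d^2-d^1)| .
\]
Subtract the second relation from the first and integrate against $\varphi$.
Since $\int_\Omega(Lw)\varphi\,dx=-\delta\int_\Omega w\varphi\,dx$ for $w\in X_A$,
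the result is
\begin{equation}\label{key}
2\int_\Omega\min\{Y^+,Y^-\}\varphi\,dx+\delta\int_\Omega(U^++U^-)\varphi\,dx
\le\int_\Omega|L(d^2-d^1)|\varphi\,dx .
\end{equation}

Let $d^1=d^2$. By \eqref{nondeg} and Theorem~\ref{cone}, $z^+\ne0$ implies that
$U^+$ and $Y^+$ are positive a.e., and the same holds for the minus sign. By
\eqref{key}, $\min\{Y^+,Y^-\}=0$, so one of $z^+$, $z^-$ vanishes. The
corresponding $U^\pm$ vanishes too. Since $U^+=U^-$, both vanish, and therefore
$z^+=z^-=0$. Now \eqref{diff} gives $u^1=u^2$.

To prove \eqref{stab}, put $y(t)=\int_\Omega(u^++u^-)\varphi\,dx$. The equations
for $u^\pm$ give
\[
\Db y=\theta(T)y+\int_\Omega\bigl[(q-q(T))(u^++u^-)+h|z|\bigr]\varphi\,dx
\ge cy+\int_\Omega h|z|\varphi\,dx .
\]
By the scalar case of Lemmas~\ref{lin} and~\ref{pos},
$y\ge\int_\Omega(e_c*h)|z|\varphi\,dx$ and $\hat h>0$ a.e. It remains to integrate
with respect to $\mu$ and use \eqref{key}.
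\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem~3]{JK} imply \eqref{nondeg}, $h\ge0$, $q_t\ge0$,
$q\le\Theta$ and $\Db h\ge\Theta h$. Then $\theta\le\Theta-\lambda_1$, so
\eqref{cond} holds with $\delta=\lambda_1$. Thus Theorem~\ref{main} contains that
result, and in case I adds stability to it. Condition \eqref{nondeg} is necessary
for uniqueness, since $z^1$ can be changed freely where $h(\cdot,x)\equiv0$.
\end{remark}

\section{Uniqueness in particular cases}

In this section $a=a(w)$ and $b=b(t,x)$. We begin with the linear reaction, for
which only one of the two coefficients has to be restricted.

\begin{corollary}\label{linear}
Let $a(w)=w$. Two solutions $(z^j,u^j)$ of \textup{IP} with the same data coincide
in each of the following cases.

\textup{(i)} $u^1\ge0$, $u^1_t\ge0$, $u^1(T)>0$ a.e., and
$\Lambda(z^2)\le T^{-\beta}/\Gamma(1-\beta)$.

\textup{(ii)} $\beta\le1/2$, $b=0$, $g=0$, $u_0\ge0$, $u_0\ne0$, and
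\[
\Lambda(z^2)\le\gamma_*:=\frac{\Gamma(1-\beta)}{\Gamma(1-2\beta)}\,T^{-\beta}
\qquad(\gamma_*=0\text{ for }\beta=1/2).
\]
In both cases the bound on $\Lambda(z^2)$ holds for all $T$ if $z^2\le\lambda_1$.
\end{corollary}

\begin{proof}
Here $h=u^1$, $q=z^2$ and $\theta=\Lambda(z^2)$. In case (i), \eqref{cond} follows
from Lemma~\ref{mar}(ii).

In case (ii), Lemma~\ref{lin} gives $u^1=\cR_{z^1}(ku_0)$, so \eqref{nondeg}
follows from Lemma~\ref{pos}. Take a constant $c\le z^1$ and let $y\ge0$ solve
$y=\cE_c(\cdot)u_0+\cE_c*((z^1-c)y)$. Since $z^1$ does not depend on $t$,
convolution with $k$ shows that $u^1=k*y$. If $\beta=1/2$, then $k*k=1$ and
$\Db u^1=y\ge0$. If $\beta<1/2$, then
\[
\Db u^1=\frac{t^{-2\beta}}{\Gamma(1-2\beta)}*y\ge\gamma_*\,k*y=\gamma_*u^1 .
\qedhere
\]
\end{proof}

The regularity required in (ii) holds for every $z\in L_\infty(\Omega)$ if
$u_0\in X_A$ and $Au_0\in L_\infty(\Omega)$. Indeed, then $u=u_0+\cR_z(Au_0+zu_0)$,
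and the Neumann series gives $|u_t|\le Ct^{\beta-1}$.

The next condition involves only the known data and an a priori bound for $z$.

\begin{corollary}\label{fisher}
Let $u_0=0$, $g=0$, $b\in\cW$, $b(0)=0$, $b_t\ge0$ and $b\ne0$. Let $a\in C^2(\R)$,
$a(0)=0$ and $a'\le m_1$ on $[0,\infty)$. For $Z>0$ put
\[
N=T^\beta E_{\beta,\beta+1}(m_1ZT^\beta)\int_0^T\|b_t\|_{L_\infty(\Omega)}dt .
\]
Suppose that $a'>0$ and $a''\ge-m_2$ on $(0,N)$, where $m_2\ge0$, and that
\begin{equation}\label{Z}
Z(m_1+m_2N)\le\lambda_1+\frac{T^{-\beta}}{\Gamma(1-\beta)} .
\end{equation}
Then \textup{IP} has at most one solution with $0\le z\le Z$.
\end{corollary}

\begin{proof}
Differentiation of $u^j=\cE_0*(z^ja(u^j)+b)$ gives
$u^j_t=\cR_{z^ja'(u^j)}b_t\ge0$. Hence $u^j\ge0$ and $z^ja'(u^j)\le m_1Z$. By
Lemma~\ref{pos} and $P_s1\le1$ we have $u^j_t\le e_{m_1Z}*\|b_t\|_{L_\infty}$.
Therefore $\int_0^T\|u^j_t\|_{L_\infty}dt\le N$ and $0\le u^j\le N$. It follows that
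$q\le m_1Z$ and $-q_t\le m_2Z(u^1_t+u^2_t)/2$, so $\theta\le k(T)$ by \eqref{Z}.
The function $h=a(u^1)$ is nonnegative and nondecreasing in $t$, and
Lemma~\ref{mar}(ii) gives \eqref{cond}. Finally, $u^1=\cR_0(z^1h+b)$, so
$u^1(T)>0$ a.e.\ by Lemma~\ref{pos}. This implies \eqref{nondeg}.
\end{proof}

For the Fisher reaction $a=w(1-w/W)$ one can take $m_1=1$ and $m_2=2/W$, provided
$N\le W/2$. Then $2Z\le\lambda_1+T^{-\beta}/\Gamma(1-\beta)$ suffices, whereas
\cite[Theorem~3]{JK} requires $z^2\le0$. For the Zeldovich reaction $a=w^2(1-w/W)$
one can take $m_1=W/3$ and $m_2=2$, provided $N\le2W/3$. This range extends
beyond the inflection point $W/3$.

\section{Sharpness of the uniqueness condition}

In this section $\beta$, $T$ and $\mu$ are arbitrary. In both theorems $\Omega$ is
an interval, $A=\partial_x^2$, the boundary condition is the homogeneous Neumann
condition, and $u_0=0$. The solutions will satisfy $z\in H^1(\Omega)$ and
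$u\in C^2([0,T];H^1(\Omega))\cap C([0,T];H^3(\Omega))$, so they are classical.

\begin{theorem}\label{sharp}
Let $a(w)=w(1-\kappa w)$ with $\kappa\ge0$, and let $\delta>0$. On every
sufficiently long interval there is a source $b(t,x)$, with $b(0,\cdot)=0$ and
$b,b_t>0$ for $t>0$, for which \textup{IP} has two solutions with the same $d$ and
$z^1\ne z^2$. They satisfy $z^j>0$, $u^j_t\ge0$ and $0\le u^j\le\delta$. Moreover,
$h>0$ for $t>0$ and
\[
\Db h\ge(\theta-\delta)h .
\]
\end{theorem}

\begin{theorem}\label{nomono}
On every sufficiently long interval there are smooth functions $q,h$ and a
constant $\Theta$ with
\[
q\le\Theta,\qquad \Db h\ge\Theta h,\qquad h(0,\cdot)=0,\qquad h>0\ \text{ for }t>0,
\]
such that \textup{IP} with $a=h(t,x)$, $b=q(t,x)w$ and $d=0$ has a solution with
$z\ne0$ in addition to the zero solution.
\end{theorem}

Both proofs start from a parabolic problem in which the kernel of the linearized
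data map has a negative $2\times2$ principal minor. An exponential substitution
transfers this minor to the fractional equation. The minor produces a change of
index along a family of admissible data, and this forces a second solution.

Let $I$ be a bounded interval, $V=H^1(I)$, and let $V'$ be its dual. Denote by
$\Delta:V\to V'$ the Neumann second derivative, and use the norms
$\|(1-\Delta)^{\pm1/2}\cdot\|_{L_2}$ in $V$ and $V'$. Since $V$ is an algebra,
multiplication $V\times V'\to V'$ is bounded. The embedding $V\subset V'$ is
compact, and $V'$ contains the Dirac masses. For a Hilbert space $Y$, let $\cH(Y)$
consist of the restrictions to $(0,T)$ of those functions in $H^3(\R;Y)$ that
vanish for $t<0$, with the quotient norm. Then $\cH(Y)\subset C^2([0,T];Y)$, and
$\cH(V)$ is an algebra.

For $\sigma>0$ put $\epsilon=\beta\sigma^{\beta-1}$ and define $\cD_\sigma$ by
\begin{equation}\label{gauge}
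\Db(e^{\sigma t}w)=e^{\sigma t}(\sigma^\beta w+\epsilon\cD_\sigma w).
\end{equation}
Its Laplace symbol is
$\psi_\sigma(\lambda)=((\lambda+\sigma)^\beta-\sigma^\beta)/\epsilon$, which tends to
$\lambda$ as $\sigma\to\infty$. Let $\mu_\sigma$ be the probability measure
proportional to $e^{\sigma t}\mu$. Since $T\in\operatorname{supp}\mu$, it tends
weakly to $\delta_T$. Accordingly we set $\cD_\infty=\partial_t$,
$\psi_\infty(\lambda)=\lambda$ and $\mu_\infty=\delta_T$. A bar will denote
integration with respect to $\mu_\sigma$. For $\nu\ge0$ and
$\operatorname{Re}\lambda\ge0$,
\begin{equation}\label{symb}
\operatorname{Re}\psi_\sigma(\lambda+\nu)\ge\psi_\sigma(\nu),\qquad
|\psi_\sigma(\lambda+\nu)-\psi_\sigma(\nu)|\le|\lambda| .
\end{equation}
The first inequality follows from \eqref{bern} with complex $\gamma$, and the
second from $|\psi_\sigma'|\le1$.

\begin{lemma}\label{res}
Let $\tilde q$ be smooth on $[0,T]\times\overline I$. For $0<\sigma\le\infty$ the
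solution operator $\cS_\sigma=(\cD_\sigma-\Delta-\tilde q)^{-1}:\cH(V')\to\cH(V)$
exists and is bounded. As $\sigma\to\infty$, these operators stay bounded and
converge strongly to $\cS_\infty$. For fixed $\sigma$ and large $\nu$,
\begin{equation}\label{resest}
\|e^{-\nu t}\cS_\sigma(e^{\nu t}F)\|_{\cH(V')}\le
\frac{2}{\psi_\sigma(\nu)}\|F\|_{\cH(V')} .
\end{equation}
\end{lemma}

\begin{proof}
Let $C_q\ge1$ bound the norm of multiplication by $\tilde q$ in $\cH(V')$, and take
$\nu$ with $\psi_\sigma(\nu)\ge2C_q$. Let $B$ be the causal operator with symbol
$(\psi_\sigma(\lambda+\nu)-\Delta)^{-1}$. By \eqref{symb}, the spectral theorem and
Plancherel's theorem, $B$ has norm at most $1$ from $\cH(V')$ to $\cH(V)$, and at
most $1/\psi_\sigma(\nu)$ in $\cH(V')$. Thus
$e^{-\nu t}\cS_\sigma e^{\nu t}=B\sum_{j\ge0}(\tilde qB)^j$, which proves the bounds.
For all large $\sigma$ we may use $\nu=2C_q+1$. Then $B$ converges strongly as
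$\sigma\to\infty$ by dominated convergence, and so does the series.
\end{proof}

For $\tilde h\in\cH(V)$ and two points $x_1,x_2\in I$ define a bounded operator
$G_\sigma[\tilde h]:V'\to V$ and a matrix $\bG_\sigma[\tilde h]$ by
\[
G_\sigma[\tilde h]\zeta=\overline{\cS_\sigma(\tilde h\zeta)},\qquad
\bG_\sigma[\tilde h]=\Bigl(\bigl(G_\sigma[\tilde h]\delta_{x_j}\bigr)(x_i)\Bigr)_{i,j=1,2}.
\]
Convergence in $\cH(V)$ implies uniform convergence. Hence Lemma~\ref{res} gives
\begin{equation}\label{conv}
\tilde h_\sigma\to\tilde h\ \text{ in }\cH(V)\quad\Longrightarrow\quad
\bG_\sigma[\tilde h_\sigma]\to\bG_\infty[\tilde h]\qquad(\sigma\to\infty).
\end{equation}
The following statement about the heat equation is proved in the Appendix.

\begin{lemma}\label{minor}
One can choose $I$, $x_1$, $x_2$, a smooth $\tilde q$ and $\tilde h\in\cH(V)$ with
$\det\bG_\infty[\tilde h]<0$ in each of the following two ways.

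\textup{(a)} $\tilde q=\tilde q(x)$ and $\tilde h=\cS_\infty\tilde b$, where
$\tilde b\in\cH(V)$, $\tilde b\ge0$ and $\tilde b_t\ge-C_0\tilde b$ for some $C_0>0$.

\textup{(b)} $\tilde q\le0$, and $\tilde h$ is smooth with $\tilde h\ge0$ and
$\tilde h_t\ge0$.
\end{lemma}

By the index of an invertible compact perturbation of the identity we mean its
Leray--Schauder degree on a ball centred at zero \cite{Kr}. It equals $\pm1$ and
is locally constant in the operator norm.

\begin{lemma}\label{index}
Let $\sigma<\infty$ and $\det\bG_\sigma[\tilde h]<0$. There is a smooth $\rho>0$ on
$\overline I$, constant near the endpoints, such that the following holds for all
large $\nu$. Put $K=\psi_\sigma(\nu)$ and $\phi(t)=c_\nu t^4e^{\nu t}$, where $c_\nu$
is fixed by $\overline\phi=K$. For $\tau\in[0,1]$ put
$h^\tau=\tau\tilde h+\phi\rho$. Then $\overline{h^\tau}>0$, and the operators
\[
F^\tau=\bigl(\overline{h^\tau}\bigr)^{-1}(K-\Delta)G_\sigma[h^\tau]
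\]
are compact perturbations of the identity in $V'$. The operators $F^0$ and $F^1$
are invertible, with indices $1$ and $-1$, respectively.
\end{lemma}

\begin{proof}
Write $G=G_\sigma[\tilde h]$. Choose $\ell$ so large that
$\det(\mathrm{Id}+\ell\bG_\sigma[\tilde h])<0$, and put
$m=\ell(\delta_{x_1}+\delta_{x_2})$. The operator $mG$ maps $V'$ into the span of
$\delta_{x_1},\delta_{x_2}$, and its matrix on this span is
$\ell\bG_\sigma[\tilde h]$. Thus $\mathrm{Id}+mG$ is invertible and has index $-1$.
Approximate $m$ in $V'$ by a smooth positive function $1/\rho$ that is constant
near the endpoints. Since $\|(m-\rho^{-1})G\|\le C\|m-\rho^{-1}\|_{V'}$, we can
arrange that $\mathrm{Id}+\rho^{-1}G$ is invertible with index $-1$.

For any $f\in\cH(V)$, integration of the equation for $\cS_\sigma(f\zeta)$ gives
\begin{equation}\label{fred}
(K-\Delta)G_\sigma[f]\zeta=\overline f\,\zeta-
\overline{(\cD_\sigma-K-\tilde q)\cS_\sigma(f\zeta)} .
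\end{equation}
By \eqref{symb}, $\cD_\sigma$ maps $\cH(V)$ into $C([0,T];V)$. The last term in
\eqref{fred} is therefore a bounded operator from $V'$ to $V$, and is compact
in $V'$.

Take $f=\phi\rho$ and let $\nu\to\infty$, so that $K\to\infty$. By \eqref{resest},
$\cS_\sigma(f\zeta)=c_\nu e^{\nu t}w$ with $\|w\|_{\cH(V')}\le CK^{-1}\|\zeta\|_{V'}$.
By \eqref{symb}, the operator $e^{-\nu t}(\cD_\sigma-K-\tilde q)e^{\nu t}$ is bounded
from $\cH(V')$ to $C([0,T];V')$ uniformly in $\nu$. Also
$c_\nu\overline{e^{\nu t}}\le CK$, because
$\overline{t^4e^{\nu t}}/\overline{e^{\nu t}}\to T^4$. Hence the last term in
\eqref{fred} remains bounded as an operator in $V'$. In the operator norm of $V'$
we obtain
\[
K^{-1}(K-\Delta)G_\sigma[\phi\rho]\to\rho,\qquad K^{-1}(K-\Delta)G\to G .
\]
Moreover $K^{-1}\overline{h^\tau}\to\rho$ in $V$, uniformly in $\tau$. Thus
$F^\tau\to\mathrm{Id}+\tau\rho^{-1}G$, and the assertions follow.
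\end{proof}

Below we construct the examples on $I$ with $A=\epsilon\partial_x^2$, for every
sufficiently large $\sigma$. The substitution $x\mapsto x/\sqrt\epsilon$ turns $A$
into $\partial_x^2$, and the new length $|I|/\sqrt\epsilon$ takes all large values.

\begin{proof}[Proof of Theorem \ref{nomono}]
Take the data of Lemma~\ref{minor}(b). By \eqref{conv}, Lemma~\ref{index} applies
for all large $\sigma$. The indices of $F^0$ and $F^1$ differ, so $F^\tau\zeta=0$
for some $\tau$ and some $\zeta\ne0$. By \eqref{fred}, $\zeta\in V$. The function
$w=\cS_\sigma(h^\tau\zeta)$ satisfies $\overline w=0$, and its equation shows that
$\Delta w\in C([0,T];V)$. Put
\[
u=e^{\sigma t}w,\quad z=\zeta,\quad q=\sigma^\beta+\epsilon\tilde q,\quad
h=\epsilon e^{\sigma t}h^\tau,\quad \Theta=\sigma^\beta .
\]
By \eqref{gauge}, $\Db u=\epsilon u_{xx}+qu+hz$, and $\int_0^Tu\,d\mu=0$. We have
$q\le\Theta$. Since $h^\tau$ is nondecreasing in $t$ and positive for $t>0$,
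Lemma~\ref{mar}(ii) gives $\Db h\ge\Theta h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take the data of Lemma~\ref{minor}(a) and put $C_1=\max|\tilde q|+1$. By
\eqref{conv}, every large $\sigma$ satisfies $\det\bG_\sigma[\cS_\sigma\tilde b]<0$.
Since $\beta<1$, it also satisfies
\begin{equation}\label{sigma}
\sigma_1:=\sigma-C_0-1>1,\qquad \epsilon C_1<\sigma^\beta,\qquad
\sigma^\beta+\epsilon C_1-(\sigma_1-1)^\beta<\delta .
\end{equation}
Fix such a $\sigma$ and apply Lemma~\ref{index} to $\tilde h=\cS_\sigma\tilde b$.

\emph{Step 1: the sources.} We have $h^\tau=\cS_\sigma b^\tau$, where
\[
b^\tau=\tau\tilde b+\rho\,(\cD_\sigma-K)\phi+(K\rho-\rho''-\tilde q\rho)\phi .
\]
Here $b^\tau\in\cH(V)$, because $\phi,\phi'\in\cH(\R)$ and
$|\psi_\sigma(\lambda)|\le|\lambda|$. Fix $\nu$ so large that also
$K\rho-\rho''-\tilde q\rho>0$ on $\overline I$. Both $e^{-\nu t}\phi$ and
$e^{-\nu t}\phi'$ are nonnegative and nondecreasing. By \eqref{gauge} and
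Lemma~\ref{mar}(ii), the function $(\cD_\sigma-K)\phi$ and its derivative
$(\cD_\sigma-K)\phi'$ are nonnegative. Hence, with some $c_0>0$,
\begin{equation}\label{btau}
b^\tau\ge c_0t^4,\qquad b^\tau_t\ge-C_0b^\tau\qquad(0\le\tau\le1).
\end{equation}

\emph{Step 2: two solutions with equal data.} Let $\eta$ be a small parameter and
$\cN(w)=\eta\kappa e^{\sigma t}w^2$. Consider in $\cH(V)$ the equation
\begin{equation}\label{nonlin}
w=\cS_\sigma\bigl[b^\tau+\zeta(w-\cN(w))-(\sigma/\beta+\tilde q)\cN(w)\bigr].
\end{equation}
Its right-hand side is a continuous polynomial in $(w,\zeta,\eta,\tau)$, and equals
$h^\tau$ when $\zeta=0$, $\eta=0$. For small $\|\zeta\|_{V'}$ and $|\eta|$ and all
$\tau\in[0,1]$, the contraction principle gives a solution $w=w(\zeta,\eta,\tau)$
near $h^\tau$. It depends smoothly on the parameters, with bounded first
derivatives. Put $w_0=w(0,\eta,\tau)$ and
\[
\Phi(\zeta,\eta,\tau)=\Bigl(\overline{w-\cN(w)}\Bigr)^{-1}
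(K-\Delta)(\overline w-\overline{w_0})\in V' .
\]
The function being inverted is close to $\overline{h^\tau}$ in $V$, so it is
positive. Subtracting the equations for $w$ and $w_0$, we find
\[
\zeta-\Phi=\Bigl(\overline{w-\cN(w)}\Bigr)^{-1}\,
\overline{(\cD_\sigma-K-\tilde q)(w-w_0)+(\sigma/\beta+\tilde q)(\cN(w)-\cN(w_0))} .
\]
Consequently
\begin{equation}\label{comp}
\|\zeta-\Phi(\zeta,\eta,\tau)\|_V\le C\|\zeta\|_{V'} ,
\end{equation}
and $\Phi$ is a compact perturbation of the identity in $V'$.

We have $\Phi(0,\eta,\tau)=0$ and $\partial_\zeta\Phi(0,0,\tau)=F^\tau$. Thus, on a
ball of sufficiently small radius $r_0$, the degree of $\Phi(\cdot,0,\tau)$ is $1$
for $\tau=0$ and $-1$ for $\tau=1$. These two degrees persist for small $\eta$. By
homotopy invariance, for every small $\eta>0$ there are $\tau$ and $\zeta$ with
$\|\zeta\|_{V'}=r_0$ and $\Phi(\zeta,\eta,\tau)=0$. Then
$\overline w=\overline{w_0}$. By \eqref{comp}, $\zeta\in V$, and $|\zeta|\le1$ if
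$r_0$ was chosen small. Define
\begin{gather*}
z^1=\sigma^\beta+\epsilon(\tilde q+\zeta),\qquad z^2=\sigma^\beta+\epsilon\tilde q,\\
u^1=\eta e^{\sigma t}w,\qquad u^2=\eta e^{\sigma t}w_0,\qquad
b=\eta\epsilon e^{\sigma t}b^\tau .
\end{gather*}
Since $\epsilon\sigma/\beta=\sigma^\beta$, relations \eqref{gauge} and
\eqref{nonlin} give $\Db u^j=\epsilon u^j_{xx}+z^ja(u^j)+b$. In particular
$\Delta u^j\in C([0,T];V)$. The two pairs have the same data \eqref{data}. Also
$z^1\ne z^2$ and $0<z^j\le\sigma^\beta+\epsilon C_1$.

\emph{Step 3: the inequalities.} Now only $\eta$ varies. The functions $w,w_0$ are
bounded in $\cH(V)$, so $|u^j|\le C\eta t^2$ and $|u^j_t|\le C\eta$. By
\eqref{btau}, $b\ge\epsilon c_0\eta t^4$ and $b_t\ge(\sigma_1+1)b$. Omit the index
$j$. From $u=\cR_{z(1-\kappa u)}b$, Lemma~\ref{pos} and $P_s1=1$ we get $u>0$ for
$t>0$. Moreover $u=\cR_{za'(u)}(b+\kappa z|u|^2)$ and, as in
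Corollary~\ref{fisher}, $u_t=\cR_{za'(u)}b_t$. Hence for small $\eta$
\[
u_t-\sigma_1u=\cR_{za'(u)}\bigl(b_t-\sigma_1b-\sigma_1\kappa z|u|^2\bigr)\ge0,
\]
because the argument of $\cR_{za'(u)}$ is at least $(\epsilon c_0\eta-C\eta^2)t^4$.

For small $\eta$ it follows that $0\le u^j\le\delta$, that $h=a(u^1)>0$ for $t>0$,
and that
\[
h_t=(1-2\kappa u^1)u^1_t\ge(\sigma_1-1)h .
\]
By Lemma~\ref{mar}(ii), $\Db h\ge(\sigma_1-1)^\beta h$. On the other hand
$q=z^2(1-\kappa(u^1+u^2))$, so $\theta\le\sigma^\beta+\epsilon C_1+O(\eta)$. By
\eqref{sigma}, $\theta-\delta\le(\sigma_1-1)^\beta$ for small $\eta$. This completes
the proof.
\end{proof}

\section{Additional remarks}

Both examples exist in every dimension. On a spherical shell the operator
$\sum\partial_i^2-(n-1)|x|^{-2}x\cdot\nabla$ acts on radial functions as the second
derivative in $|x|$, so the same functions can be used.

For final data, the non-uniqueness in Theorem~\ref{sharp} occurs on every interval
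and for every $T$, with $b,b_t\ge0$. Indeed, the scaling
$(t,x)\mapsto(c^{2/\beta}t,cx)$ with small $c$ shrinks a long interval to the given
one and makes the time interval shorter than $T$. One then extends $b$ and $u^j$
by zero to earlier times.

Theorem~\ref{main} is sharp in the sense that \eqref{cond} cannot be allowed with
any negative $\delta$, even one depending on $\beta$, $T$ and $\mu$. We do not
claim that \eqref{cond} is necessary for uniqueness in an individual problem. The
coefficients in Theorem~\ref{sharp} are large. They show that some bound on $z$ is
needed in Corollary~\ref{linear}(i) and Corollary~\ref{fisher}, but not that the
constants there are the best possible. We have not decided whether
Corollary~\ref{linear}(ii) remains true for $\beta>1/2$ and $z\le0$, nor whether
Theorem~\ref{sharp} holds for the Zeldovich reaction.

\section*{Appendix}

Here we prove Lemma~\ref{minor}. A time shift and a parabolic rescaling preserve
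its assertions, so we may work on any time interval. We take $I=(-R,R)$ with $R$
large.

\medskip\noindent
\emph{Proof of} (a). Let $\tilde q(x)=x$, and let $\Pi^R_s(x,y)$ be the Neumann heat
kernel of $\partial_x^2+x$ on $I$. Suppose for the moment that $\tilde b$ is a unit
point mass at the point $\xi$ and the time $T-S$. By Duhamel's formula the entries
of $\bG_\infty$ are then $\Gamma^R_S(x_i,x_j,\xi)$, where
\[
\Gamma^R_S(x,y,\xi)=\int_0^S\Pi^R_s(x,y)\,\Pi^R_{S-s}(y,\xi)\,ds .
\]
We show that a positive combination of two such matrices has negative determinant.

First consider the whole line, and omit $R$. The Feynman--Kac formula gives the
classical kernel
\[
\Pi_s(x,y)=(4\pi s)^{-1/2}
\exp\Bigl(-\frac{(x-y)^2}{4s}+\frac{s(x+y)}2+\frac{s^3}{12}\Bigr).
\]
Completing the square in $y$, we get $\Gamma_S(x,y,\xi)=\Pi_S(x,\xi)J_S(x,y,\xi)$,
where
\begin{gather*}
J_S(x,y,\xi)=\int_0^S(4\pi v)^{-1/2}e^{-(m-y)^2/(4v)}\,ds\le\tfrac12\sqrt{\pi S},\\
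v=s(S-s)/S,\qquad m=x+(\xi-x)s/S+s(S-s).
\end{gather*}
For large $N$ put $x_1=-N^2$, $x_2=0$ and
\[
G_{ij}=\frac{\Gamma_N(x_i,x_j,x_2)}{\Pi_N(x_1,x_2)}
+e^{-N^3/16}\,\frac{\Gamma_{2N}(x_i,x_j,x_1)}{\Pi_{2N}(x_1,x_1)} .
\]
The formula for $\Pi$ gives $\Pi_N(x_2,x_2)/\Pi_N(x_1,x_2)=e^{3N^3/4}$ and
$\Pi_{2N}(x_2,x_1)/\Pi_{2N}(x_1,x_1)=e^{7N^3/8}$. Therefore, up to errors
$O(N^{1/2}e^{-N^3/16})$,
\[
G_{1j}=J_N(x_1,x_j,x_2),\qquad e^{-13N^3/16}G_{2j}=J_{2N}(x_2,x_j,x_1).
\]
After the substitution $s=Ns'$, these four integrals are of Laplace type with
large parameter $N^3$. Their asymptotics come from the zeros of $m-y$ in $[0,S]$. A
simple zero with slope $\pm\ell$ contributes $(1+o(1))/\ell$, whether it is interior
or an endpoint. The double zero in the second line below contributes
$c_*+o(1)$, where $c_*=\int_0^\infty(4\pi s)^{-1/2}e^{-s^3/4}ds$. Thus
\[
\begin{array}{l|l|l}
\text{integral}&m-y&\text{asymptotic value}\\ \hline
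J_N(x_1,x_1,x_2)&s(2N-s)&1/(2N)\\
J_N(x_1,x_2,x_2)&-(N-s)^2&c_*\\
J_{2N}(x_2,x_1,x_1)&(2N-s)(s+N/2)&2/(5N)\\
J_{2N}(x_2,x_2,x_1)&s(3N/2-s)&4/(3N)
\end{array}
\]
It follows that $Ne^{-13N^3/16}\det(G_{ij})\to-2c_*/5$. Fix $N$ with
$\det(G_{ij})<0$, and use the time interval $(0,3N)$.

Next we return to a bounded interval. Let $\pi_R:\R\to[-R,R]$ be the folding map
obtained by repeated reflection at $\pm R$. By reflection and the Feynman--Kac
formula,
\[
\Pi^R_s(x,y)=\sum_{\pi_R(y')=y}(4\pi s)^{-1/2}e^{-(x-y')^2/(4s)}\,
\mathbb E\exp\int_0^s\pi_R(B_r)\,dr ,
\]
where $B$ is the Brownian bridge from $x$ to $y'$ associated with $\partial_x^2$.
Since $|\pi_R(x)|\le|x|$, the expectation is at most $Ce^{3N(|x|+|y'|)}$ for
$s\le3N$. For fixed $x,y$, the sum over $y'\ne y$ therefore tends to zero uniformly
in $s$ as $R\to\infty$. The term $y'=y$ is at most $Cs^{-1/2}$ and tends to
$\Pi_s(x,y)$. By dominated convergence $\Gamma^R_S\to\Gamma_S$, so the determinant
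is still negative for some finite $R$.

Finally, $\Gamma^R_S(x,y,\xi)$ is continuous in $(S,\xi)$ for $S>0$. The two point
masses can thus be replaced by a nonnegative
$\tilde b_0\in C_0^\infty((0,3N)\times I)$. For small $\eta_0>0$ the function
$\tilde b=\tilde b_0+\eta_0t^4$ still gives a negative determinant, and
$\tilde b_t/\tilde b$ is bounded below. \qed

\medskip\noindent
\emph{Proof of} (b). Now let $\Pi^R_s$ be the Neumann heat kernel of $\partial_x^2$.
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$
on $[1,\infty)$. Put $x_1=0$, $x_2=1$ and
\[
g_i=\int_0^1\chi(1-s)\,\Pi^R_s(x_i,x_2)\,ds>0 .
\]
On the whole line $\Pi_3(x_1,\xi)/\Pi_3(x_2,\xi)=e^{(1-2\xi)/12}$. Choosing first
$\xi$ and then $R$ large, we obtain
\[
\Pi^R_3(x_1,\xi)\,g_2<\Pi^R_3(x_2,\xi)\,g_1 .\tag{A.1}
\]
For $-2\le t\le0$ put $H(t,x)=\eta_0\Pi^R_{t+3}(x,\xi)$, with $\eta_0>0$ so small
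that $H\le1$, and
\[
M=1-\chi(t+2)(1-H),\qquad \tilde q=-\chi'(t+2)\,(1-H)/M .
\]
Extend $\tilde q$ by zero to $t<-2$. It is smooth, nonpositive, and vanishes unless
$-2<t<-1$. The function $M$ solves $M_t=M_{xx}+\tilde qM$ with the Neumann
condition, $M(-2,\cdot)=1$ and $M(0,\cdot)=H(0,\cdot)$. On the time interval
$(-S,0)$ with large $S$ take
\[
\tilde h(t,x)=\chi(t+S)(1-\chi(x))+\chi(t+1)\chi(x).
\]

The source $\tilde h\delta_{x_2}$ acts only for $t>-1$, so the second column of
$\bG_\infty[\tilde h]$ has the entries $g_1,g_2$. Since $\Pi^R_s\to1/(2R)$
exponentially as $s\to\infty$, the solution with source $\tilde h\delta_{x_1}$ equals
$S/(2R)+O(1)$ at $t=-2$, uniformly in $x$. At $t=0$ it therefore equals
$SH(0,x)/(2R)+O(1)$. Thus
\[
\det\bG_\infty[\tilde h]=\frac{S}{2R}\bigl(H(0,x_1)g_2-H(0,x_2)g_1\bigr)+O(1),
\]
which is negative for large $S$ by (A.1). \qed

\end{document}
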